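# Nested intervals and the minimal subsystem of the Kari–Culik tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siefken's theorem states that the Kari–Culik tilings with generalized Sturmian rows form a minimal subshift. We show that the statement needs a correction at rational slopes, and we give a short elementary proof of the corrected theorem. The closure of the tilings of irrational slope is minimal, and it is the only minimal subsystem of Siefken's space. The proof encodes a strip of a tiling by nested intervals and passes one straight line through them. It also gives Siefken's skew-product description and improves his waiting-time bounds.

## 1. Introduction

Kari [K] and Culik [C] constructed small aperiodic sets of Wang tiles in which the average label is multiplied by a rational number from one row to the next. We use the 13-tile version studied in [ENP, DGG, S], listed in Section 2. Its space of tilings has positive entropy [DGG].

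A *Sturmian sequence* is a sequence $i\mapsto\lfloor (i+1)\alpha+t\rfloor-\lfloor i\alpha+t\rfloor$, or the same with ceilings. As in [S], the slope $\alpha$ may be rational. A *generalized Sturmian sequence* is a pointwise limit of Sturmian sequences.

Let $KC$ be the set of tilings in which the labels on every horizontal line form a generalized Sturmian sequence. It is closed and translation invariant. Let $KC_{\rm irr}$ be the subset where the slopes are irrational, and put
$$M=\overline{KC_{\rm irr}}\subset KC .$$

### Previous work

The main theorem of Siefken [S] states that $KC$ is minimal under translation by $\mathbb Z^2$. He also describes $KC_{\rm irr}$ as a skew product and bounds the waiting time for patterns. I refer throughout to the arXiv version of [S]. I know of no other proof and no earlier correction.

His proof classifies rows into four types and enumerates short words of tiles to rule out mixtures of floors and ceilings. It then analyses transition graphs to recover the side labels, builds a coordinate in a solenoid, and transfers minimality through a discontinuous coding. Four special slopes are treated separately.

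### Results

**The statement that all of $KC$ is minimal is false**, so it cannot be proved as printed. Theorem 1 is the corrected statement and Theorem 2 is the counterexample.

**Theorem 1.** *Every finite pattern of a tiling in $KC_{\rm irr}$ occurs in every tiling in $KC$. Hence $M$ is minimal, and it is the only minimal subsystem of $KC$. It contains all Beatty tilings (defined in Section 2), including those of rational slope.*

**Theorem 2.** *Some tiling in $KC$ contains a pattern with two rows and five columns that does not occur in $M$. Hence $KC$ is not minimal.*

Theorem 1 keeps everything that is true in the original statement. A pattern occurs in every tiling of $KC$ if and only if it occurs in $M$.

The other two results of [S] follow from the same argument.

**Theorem 3.** *Let $m,n\ge1$ and $W=(m+3)6^{m+5}n^2$. Every pattern of $M$ with $m$ rows and $n$ columns occurs in every window of width at least $W$ and height at least $2W^{14.3}$, in every tiling of $KC$.*

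**Theorem 4** (Siefken). *Every tiling in $KC_{\rm irr}$ has the form $B^+(\alpha,t)$ or $B^-(\alpha,t)$ for a unique irrational $\alpha\in(1/3,2)$ and a unique $t\in\varprojlim\mathbb R/6^N\mathbb Z$. The horizontal and vertical shifts preserve the sign and act by*
$$(\alpha,t)\mapsto(\alpha,t+\alpha),\qquad(\alpha,t)\mapsto(\lambda\alpha,\lambda t),$$
*where $\lambda=2$ if $\alpha<1$ and $\lambda=1/3$ if $\alpha>1$.*

The new contributions are the proof in Sections 3 and 4, the counterexample, and the bounds. The proof of Theorem 1 uses no enumeration of words, no solenoid, and no structure theory of Sturmian sequences. Its arithmetic inputs are the Chinese remainder theorem and the density of irrational rotations. No result of [S] is assumed.

Section 2 is known material [K, C, ENP, DGG, L, Ro, S], reproved for completeness. The plan of moving vertically to adjust the slope and then horizontally to adjust the phase is Siefken's. So is the use of Farey fractions and Rhin's inequality for the bounds. Lemma 4 adapts his 3-adic valuation argument.

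## 2. Tiles and slopes

Write a tile as (bottom, top; left, right). The seven *doubling* tiles are
$$(0,0';0,0),\ (0,0';1,1),\ (1,2;0,0),\ (1,2;1,1),\ (1,1;1,0),\ (0,1;0,1),\ (0',1;0,1).$$
The six *dividing* tiles are
$$(1,0;0,1),\ (1,0;1,2),\ (1,1;2,0),\ (2,0;0,2),\ (2,1;1,0),\ (2,1;2,1).$$
Side labels of the two families count as different colours, so each row uses one family. (Our side label $r$ is written $-r$ in [S] for doubling tiles and $r/3$ for dividing tiles.) The label $0'$ has numerical value $0$.

Row $j$ lies between the horizontal lines $j$ and $j+1$. Let $w_j(i)$ be the numerical label on line $j$ between abscissae $i$ and $i+1$. Let $r_j(i)$ be the side label in row $j$ at abscissa $i$. Each row has a multiplier $\lambda_j$, a base $k$, a *fine* line $f$ and a *coarse* line $c$:

| row $j$ | $\lambda_j$ | $k$ | $f$ | $c$ |
|---|---|---|---|---|
| doubling | $2$ | $2$ | $j+1$ | $j$ |
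| dividing | $1/3$ | $3$ | $j$ | $j+1$ |

All thirteen tiles obey one rule:
$$w_f(i)=k\,w_c(i)+r_j(i+1)-r_j(i),\qquad 0\le r_j(i)\le k-1. \tag{1}$$
A horizontal zero is primed exactly when the row below it is doubling. So the numerical labels and the multipliers determine the tiles.

**Lemma 1.** *Take a tiling in $KC$, and define $h_j$ by $h_j(0)=0$ and $h_j(i+1)-h_j(i)=w_j(i)$. There are real numbers $\alpha_j,t_j$ with*
$$h_j(i)\le i\alpha_j+t_j\le h_j(i)+1\qquad(i\in\mathbb Z). \tag{2}$$
*The slopes satisfy $\alpha_{j+1}=\lambda_j\alpha_j$ and $1/3\le\alpha_j\le2$.*

*Proof.* A Sturmian sequence satisfies (2) with an intercept in $[0,1]$. This passes to pointwise limits, by taking a subsequence along which the slopes and intercepts converge.

By (2), $\alpha_j$ is the average of $w_j$. So $\alpha_j\le2$, and averaging (1) gives $\alpha_{j+1}=\lambda_j\alpha_j$.

A dividing row has bottom slope at least $1$, hence top slope at least $1/3$. So if $\alpha_j<1/3$, rows $j-1$ and $j-2$ are both doubling. Line $j-1$ then has no unprimed zero, so line $j$ has no zero at all. This gives $\alpha_j\ge1$, a contradiction. ∎

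Call a sequence in $[1/3,2]$ *admissible* if each ratio $\alpha_{j+1}/\alpha_j$ is $2$ or $1/3$. Every point of $[1/3,2]$ lies on a two-sided admissible sequence. The two possible ratios differ by a factor of $6$, which has two consequences.

* **(A)** Modulo $1$, the numbers $\log_6\alpha_j$ form an orbit of the irrational rotation by $\omega=\log_6 2$. So the $\alpha_j$ are dense in $[1/3,2]$, and at most one of them is an endpoint.
* **(B)** If two admissible sequences start at the same value and one stays in the open interval $(1/3,2)$, they coincide.

**Beatty tilings.** Given a two-sided admissible sequence and $t\in\mathbb R$, put $\Lambda_j=\alpha_j/\alpha_0$ and
$$g_j(i)=\lfloor\Lambda_j(i\alpha_0+t)\rfloor,\qquad w_j(i)=g_j(i+1)-g_j(i),\qquad r_j(i)=g_f(i)-k\,g_c(i).$$
Then (1) holds and $w_j(i)\in\{\lfloor\alpha_j\rfloor,\lceil\alpha_j\rceil\}$. Thus all horizontal labels lie in $\{0,1,2\}$. The bottom labels lie in $\{0,1\}$ in doubling rows and in $\{1,2\}$ in dividing rows. The tile list contains every solution of (1) in these ranges.

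Now prime the zeros above doubling rows. The only illegal tile this could create has $0'$ at both top and bottom. That tile cannot arise, because two consecutive doublings give a slope of at least $4/3$.

We obtain a tiling $B^+\in KC$. Replacing $\lfloor\cdot\rfloor$ by $\lceil\cdot\rceil-1$ gives a tiling $B^-\in KC$. These are the *Beatty tilings*. In particular, $KC_{\rm irr}$ is nonempty.

## 3. A strip is a family of nested intervals

Consider rows $0,\dots,\ell-1$ of a tiling in $KC$. Suppose $a$ of them are doubling and $b$ are dividing. Give each line $0\le j\le\ell$ its own unit of length $D_j$ by setting
$$D_0=2^a,\qquad D_{j+1}=D_j/\lambda_j .$$
Each step removes a factor $2$ or adds a factor $3$, ending at $D_\ell=3^b$. So every $D_j$ is an integer dividing $D=2^a3^b$, and $D_c=kD_f$ in each row. In these units all lines have the same slope
$$\theta=D_j\alpha_j .$$

**Lemma 2.** *There are integers $H_j(i)\in D_j\mathbb Z$, for $0\le j\le\ell$ and $i\in\mathbb Z$, such that on each line and in each row*
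$$H_j(i+1)-H_j(i)=D_jw_j(i),\qquad H_f(i)-H_c(i)=D_f\,r_j(i). \tag{3}$$

*Proof.* Equation (1), multiplied by $D_f$, says that these prescribed differences are consistent around each tile. So (3) has an integer solution, to which we may add any integer constant. By the Chinese remainder theorem, choose the constant so that $2^a\mid H_0(0)$ and $3^b\mid H_\ell(0)$.

Write $D_j=2^u3^v$. Since $2^u$ divides $D_0,\dots,D_j$, going up from line $0$ shows that $2^u\mid H_j(0)$. Since $3^v$ divides $D_j,\dots,D_\ell$, going down from line $\ell$ shows that $3^v\mid H_j(0)$. Hence $D_j$ divides $H_j(0)$, and so it divides every $H_j(i)$. ∎

Attach to the vertex $(i,j)$ the *cell*
$$C_j(i)=[H_j(i),\,H_j(i)+D_j],$$
an interval between consecutive multiples of $D_j$. By (3), the cells determine all numerical labels. They are also nested:
$$C_f(i)\subset C_c(i).$$
The side label records which half or third of the coarse cell is the fine cell.

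**Lemma 3.** *There is a real $\tau$ such that, for every positive $\gamma\in\theta\mathbb Z+D\mathbb Z$,*
$$\operatorname{dist}\big(i\theta+\tau,\ C_j(i)\big)\le\ell\gamma\qquad\text{for all } i,j.$$
*If $\theta$ is irrational, then $i\theta+\tau\in C_j(i)$ for all $i,j$.*

*Proof.* Let
$$I_j=\{\tau:\ i\theta+\tau\in C_j(i)\text{ for all }i\in\mathbb Z\}.$$
This is a closed interval, and it is nonempty by (2).

No cell has a multiple of $D$ in its interior. So the interior of $I_j$ misses the group $\theta\mathbb Z+D\mathbb Z$, which contains $\gamma\mathbb Z$. Thus $I_j$ has length at most $\gamma$.

Consecutive intervals meet, because $I_f\subset I_c$. Hence any $\tau\in I_0$ is within $\ell\gamma$ of every $I_j$. If $\theta$ is irrational, $\gamma$ can be arbitrarily small, and all the $I_j$ are the same single point. ∎

**Lemma 4.** *Let $\theta$ be irrational and let $\tau$ be as in Lemma 3. Then either $i\theta+\tau$ is never the right endpoint of $C_j(i)$, or it is never the left endpoint.*

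*Proof.* The number $z=i\theta+\tau$ is an integer for at most one $i$. For that $i$, it is an endpoint of $C_j(i)$ exactly when $D_j\mid z$.

As $j$ increases, the power of $2$ in $D_j$ never rises and the power of $3$ never falls. So the indices $j$ with $D_j\mid z$ are consecutive. Two nested cells with a common endpoint have it on the same side. Hence $z$ is on the same side for all these $j$. ∎

## 4. Proof of minimality

Let $x\in KC$. Consider its block of tiles in columns $0,\dots,n-1$ and rows $0,\dots,\ell-1$, with $H_j(i)$ as in Lemma 2. Call the block *linear* if the following system has a real solution $(\theta,\tau)$:
$$\tfrac13D_j<\theta<2D_j,\qquad H_j(i)<i\theta+\tau<H_j(i)+D_j\qquad(0\le i\le n,\ 0\le j\le\ell). \tag{4}$$

Every block of a tiling in $KC_{\rm irr}$ is linear. Take $\theta,\tau$ from Lemma 3, and move $\tau$ slightly in the direction allowed by Lemma 4.

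The solution set of (4) is open. So a linear block has a rational solution $(p/q,s/q)$ with integers $p,s,q$, and we may take $q\ge n$. Put
$$\varepsilon=\frac1{(\ell+2)Dq^2}.$$
Let $P$ be the block with its bottom row removed. That row serves only to determine the primes on the bottom edge of $P$.

**Lemma 5.** *Suppose line $0$ of $y\in KC$ has slope $(p/q+\delta)/D_0$, where $0<\delta<\varepsilon$. Then $P$ occurs in rows $1,\dots,\ell-1$ of $y$, starting at a column $e$ with $0\le e<D/\delta$.*

*Proof.* Put $\theta=p/q+\delta$. Since $\delta<1/q\le 2D_j-p/q$, we have $\theta/D_j\in(1/3,2)$ for all $j$. By (B), rows $0,\dots,\ell-1$ of $y$ have the same multipliers as those of $x$. So the two strips have the same units $D_j$.

Let $C'_j(i)$ be the cells of $y$, and let $\tau$ be given by Lemma 3 for $y$. We apply that lemma with
$$\gamma=qD\theta-pD=qD\delta .$$

Moving the origin $qD$ columns to the right adds $\gamma$ to $\tau$ modulo $D$. We may also translate $\tau$ and all the cells by any multiple of $D$. So after fewer than $D/\gamma$ such moves we can arrange that $|\tau-s/q|<\gamma$. The origin has then moved fewer than $D/\delta$ columns.

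For $0\le i\le n$, the point $z_i=(ip+s)/q$ now satisfies
$$\operatorname{dist}\big(z_i,C'_j(i)\big)\le n\delta+\gamma+\ell\gamma\le(\ell+2)\gamma<1/q .$$
Both $z_i$ and the endpoints of $C'_j(i)$ are multiples of $1/q$, so $z_i\in C'_j(i)$. By (4), $z_i$ also lies in the interior of $C_j(i)$, a cell of the same grid $D_j\mathbb Z$. Therefore $C'_j(i)=C_j(i)$.

The two blocks thus have the same numerical labels and multipliers. Hence they have the same tiles above the bottom row. ∎

**Proof of Theorem 1.** After a translation, any finite pattern of a tiling in $KC_{\rm irr}$ lies in such a $P$. By (A), every $y\in KC$ has a line whose slope is in the interval required by Lemma 5. So the pattern occurs in $y$.

It follows that every orbit closure in $KC$ contains $M$. Since $M$ is nonempty, closed and invariant, it is the unique minimal subsystem.

Finally, in a strip of a Beatty tiling $B^+$ we may take $H_j(i)=D_j\lfloor(i\theta+\tau)/D_j\rfloor$. Increasing $\tau$ slightly makes the cell inequalities in (4) strict. By (A), at most one slope is an endpoint of $[1/3,2]$, so a still smaller change of $\theta$ makes the slope inequalities strict too. For $B^-$, decrease $\tau$ instead. Thus all blocks of a Beatty tiling are linear. By Lemma 5 its patterns occur in $KC_{\rm irr}$, so it belongs to $M$. ∎

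## 5. The counterexample

At a rational slope, the interval $I_j$ of a coarse line has positive length. The intervals of its two fine neighbours can then be disjoint.

**Proof of Theorem 2.** Take an admissible sequence with
$$\alpha_{-1}=6/5,\qquad\alpha_0=2/5,\qquad\alpha_1=4/5 .$$
Consider its Beatty tilings $B^+$ with $t=0$ and with $t=1/10$. They have identical labels on line $0$, because
$$\lfloor2i/5\rfloor=\lfloor2i/5+1/10\rfloor\qquad(i\in\mathbb Z).$$
Glue the rows $j<0$ of the first to the rows $j\ge0$ of the second. The result is a valid tiling. Each of its lines is a line of a Beatty tiling, so it belongs to $KC$.

Its lines $-1,0,1$ carry the differences of $\lfloor6i/5\rfloor$, $\lfloor2i/5\rfloor$ and $\lfloor(4i+1)/5\rfloor$. It therefore contains the following pattern $Q$, shown with its horizontal and side labels.

```
line  1       0'    1     1     1     1
row   0    1     1     0     1     0     1     (doubling)
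line  0       0     1     0     1     0
row  -1    1     2     0     1     0     1     (dividing)
line -1       1     1     1     2     1

    i =    1     2     3     4     5     6
```

Suppose $Q$ occurs in some Beatty tiling $B^+$. The middle line then carries the differences of $\lfloor y_i\rfloor$, where $y_i=i\beta+t$ for some $\beta,t$. The side labels above and below that line are $\lfloor2\{y_i\}\rfloor$ and $\lfloor3\{y_i\}\rfloor$, where braces denote fractional parts.

At $i=1,4,6$ both side labels equal $1$, so $\{y_i\}\in[1/2,2/3)$. The middle line gives
$$\lfloor y_4\rfloor-\lfloor y_1\rfloor=\lfloor y_6\rfloor-\lfloor y_4\rfloor=1.$$
Consequently
$$3\beta=y_4-y_1<\tfrac76,\qquad2\beta=y_6-y_4>\tfrac56 .$$
These give $5/2<6\beta<7/3$, which is impossible.

So $Q$ occurs in one tiling of $KC$ and is absent from others. Hence $KC$ is not minimal, and by Theorem 1 the pattern $Q$ does not occur in $M$. ∎

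The gap in [S] is in Section 5, in the proposition on the continuity points of the coding map $K$. The last sentence of its proof assumes that every finite pattern of $KC$ occurs in the image of $K$. This had been established only for irrational slopes. The pattern $Q$ also shows that the waiting-time theorem of [S] must be restricted to patterns of $M$.

The correction does not affect invariant measures. By (A), under any invariant probability measure on $KC$, the quantity $\log_6\alpha_0$ is uniformly distributed modulo $1$. So $KC_{\rm irr}$ has full measure.

## 6. Waiting times

Like [S], we use Rhin's inequality [Rh] here. For integers $u_0,u_1,u_2$ with $U=\max(|u_1|,|u_2|)\ge2$,
$$|u_0+u_1\log2+u_2\log3|\ge U^{-13.3}.$$

**Proof of Theorem 3.** Realize the pattern as the block $P$ of Section 4, with $x\in KC_{\rm irr}$ and $\ell=m+1$. We apply Lemma 5 with $\varepsilon/2<\delta<\varepsilon$.

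*The denominator.* Let $N=\max(n,3)$. Eliminating $\tau$ from (4) leaves inequalities $u\theta+v>0$ with integers $u,v$ and $|u|\le N$. They hold at the irrational $\theta$ belonging to $x$. So they hold throughout the open interval between the two consecutive fractions of denominator at most $N$ that enclose $\theta$.

In particular, they hold at the mediant $p_0/q_0$ of those fractions, where $N<q_0\le2N$. There the allowed values of $\tau$ form a nonempty open interval with endpoints in $q_0^{-1}\mathbb Z$. Taking its midpoint, we may use $q=2q_0$. Thus $n\le q\le12n$.

*The width.* No two dividing rows are adjacent, since $2/9<1/3$. So $b\le a+1$, and
$$D^2=6^{\ell}(3/2)^{b-a}\le9\cdot6^m .$$
The width needed in Lemma 5 is therefore at most
$$2D/\varepsilon+n=2(m+3)D^2q^2+n\le2592(m+3)6^mn^2+n<W .$$

*The height.* We have $DD_0=4^a3^b\le4^{m+1}$. So the required slopes form an open interval of length
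$$\frac{\varepsilon}{2D_0}\ge\frac1{1152(m+3)4^mn^2}>\frac4W .$$
The derivative of $\log_6$ exceeds $1/4$ on $[1/3,2]$. So this interval corresponds to an arc of $\mathbb R/\mathbb Z$ longer than $1/W$.

Let $\rho=\min_{1\le d\le W}\|d\omega\|$, where $\|\cdot\|$ is the distance to the nearest integer. Dirichlet's theorem gives $\rho<1/W$. For a minimizing $d$, moving up $d$ lines turns the circle by $\pm\rho$. So the arc is reached within $W/\rho$ lines of any starting line, and height
$$W/\rho+m+1 \tag{5}$$
suffices.

If $d'$ is the integer nearest to $d\omega$, then $0\le d'\le d\le W$ and
$$\rho\log6=|(d-d')\log2-d'\log3|\ge W^{-13.3}.$$
This is Rhin's inequality, unless both coefficients are at most $1$. In that case the absolute value is at least $\log(3/2)$, which is larger still. Hence (5) is at most $2W^{14.3}$. ∎

**Comparison with [S].** Put $E=(324/\log6)\,6^{4m}n^4$. The precise statement in [S, Section 6] has width $6^{5m+3}n^4$ and height $E^{14.3}\log6$. Since $W<6^{5m+3}n^4$ and $W<0.8E$, Theorem 3 improves both for all $m,n$.

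For large $m+n$, Siefken also gives height $E^\mu$, where $\mu\ge2$ is the irrationality exponent of $\omega$. Since $1/\rho=O(W^\mu)$ and $W^2=O(E)$, our bound (5) is $O(E^{(\mu+1)/2})$, which improves this as well.

## 7. The skew product

**Proof of Theorem 4.** An irrational $\alpha\in(1/3,2)$ determines a unique admissible sequence with $\alpha_0=\alpha$. Write $B^\pm(\alpha,t)$ for its Beatty tilings.

For $|j|\le N$ we have $6^N\Lambda_j\in\mathbb Z$. So the labels from line $-N$ to line $N$ depend only on $t$ modulo $6^N$. This defines $B^\pm(\alpha,t)$ for $t\in\varprojlim\mathbb R/6^N\mathbb Z$. The two shift formulas are immediate for real $t$. They pass to the inverse limit, because $t$ modulo $6^{N+1}$ determines $t+\alpha$ and $\lambda t$ modulo $6^N$.

Now let $x\in KC_{\rm irr}$ have slope $\alpha$ on line $0$. Apply Lemmas 3 and 4 to the strip from line $-N$ to line $N$. They show that $x$ agrees there with $B^\pm(\alpha,t^{(N)})$, for some sign and some real $t^{(N)}$.

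Each $I_j$ is a single point, so line $j$ determines $\Lambda_jt^{(N)}$ modulo $1$, independently of $N\ge|j|$. Hence $\xi t^{(N)}$ is eventually constant modulo $1$ for every $\xi$ in the additive group generated by the $\Lambda_j$.

This group is $\mathbb Z[1/6]$. Indeed, it contains $\Lambda_0=1$, and the reduced denominators of the $\Lambda_j$ include arbitrarily high powers of $3$ (as $j\to+\infty$) and of $2$ (as $j\to-\infty$).

Taking $\xi=6^{-L}$ shows that $t^{(N)}$ is eventually constant modulo $6^L$, with a value determined by $x$. These values define a point $t$ of the inverse limit, and they show that no other point can represent $x$. Choosing a sign that occurs for infinitely many $N$ gives $x=B^\pm(\alpha,t)$. ∎

## References

[C] K. Culik II, *An aperiodic set of 13 Wang tiles*, Discrete Math. 160 (1996), 245–251.

[DGG] B. Durand, G. Gamard and A. Grandjean, *Aperiodic tilings and entropy*, Theoret. Comput. Sci. 666 (2017), 36–47; arXiv:1312.4126.

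[ENP] S. Eigen, J. Navarro and V. S. Prasad, *An aperiodic tiling using a dynamical system and Beatty sequences*, in Dynamics, Ergodic Theory, and Geometry, MSRI Publ. 54, Cambridge Univ. Press, 2007, 223–241.

[K] J. Kari, *A small aperiodic set of Wang tiles*, Discrete Math. 160 (1996), 259–264.

[L] I. Liousse, *PL homeomorphisms of the circle which are piecewise $C^1$ conjugate to irrational rotations*, Bull. Braz. Math. Soc. 35 (2004), 269–280.

[Rh] G. Rhin, *Approximants de Padé et mesures effectives d'irrationalité*, in Séminaire de Théorie des Nombres, Paris 1985–86, Progr. Math. 71, Birkhäuser, 1987, 155–164.

[Ro] E. A. Robinson, Jr., *The tilings of Kari and Culik*, talk at CIRM, Marseille, 2009, as cited in [S].

[S] J. Siefken, *A minimal subsystem of the Kari–Culik tilings*, Ergodic Theory Dynam. Systems 37 (2017), 1607–1634; arXiv:1410.1572.
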